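\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\sump}{\sideset{}{'}\sum}
\title{\bf Simultaneous nonvanishing of Rankin-Selberg $L$-functions for a positive proportion of Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fix a Hecke-Maass cusp form $f$ for $SL(3,\mathbb Z)$. We prove that, for all primes $q$ outside a set of arbitrarily small density, a positive proportion of the even Maass newforms $u_j$ of level $q$ with spectral parameter in a given interval satisfy $L(\frac12,f\times u_j)L(\frac12,u_j)\neq0$. The proof is unconditional. It rests on a sharp bound for the mollified second moment of $L(\frac12,f\times u_j)$ on average over prime levels.
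\end{abstract}

\section{Introduction}

Many applications need a central $L$-value to be nonzero for a positive proportion of a family. The mollifier method gives this in families whose second moment can be computed, see [IS], [KMV], [Lu], [So]. For a fixed Maass form $f$ on ${\rm GL}(3)$, Xiaoqing Li [Li] evaluated the mean of $L(\frac12,f\times u_j)L(\frac12,u_j)$ over the even Maass forms $u_j$ of level one. She deduced that the product is nonzero infinitely often, and pointed out that no result on the proportion was known ([Li], Remark 3). Khan [Kh] proved the analogous mean value formula for holomorphic forms of large prime level. In this paper we obtain a positive proportion for the Maass forms of most prime levels.

Let $f$ be a Hecke-Maass cusp form for $SL(3,\mathbb Z)$ with coefficients $A(m,n)$, $A(1,1)=1$, and let $\tilde f$ be its dual. For a prime $q$, let $u_j$ run over the even Hecke-Maass newforms for $\Gamma_0(q)$ with trivial character. We write $\frac14+t_j^2$ for the Laplace eigenvalue, $\lambda_j(n)$ for the Hecke eigenvalues, and $\sum'$ for a sum over these forms. The $L$-functions in question are
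\begin{equation}
L(s,u_j)=\sum_{n\geqslant1}\frac{\lambda_j(n)}{n^s},\qquad
L(s,f\times u_j)=\sum_{q\nmid m}\sum_{n\geqslant1}\frac{A(m,n)\lambda_j(n)}{(m^2n)^s}.
\end{equation}
Fix a compact interval $I\subset(0,\infty)$ of positive length. The number of $u_j$ with $t_j\in I$ is $\asymp q$ for large $q$.

\begin{theorem}\label{main}
For every $\delta>0$ there is $c=c(f,I,\delta)>0$ with the following property. If $Q$ is large, then all primes $q\in[Q,2Q]$, with at most $\delta Q/\log Q$ exceptions, satisfy
\begin{equation}\label{count}
\#\Big\{u_j:\ t_j\in I,\ \big|L(\hf,f\times u_j)L(\hf,u_j)\big|\geqslant(\log q)^{-4}\Big\}\geqslant cq .
\end{equation}
\end{theorem}

Taking $\delta=\frac12$, and then letting $\delta$ tend to zero, we get

\begin{corollary}
The two central values are both nonzero for a positive proportion of all the $u_j$ with $t_j\in I$ and prime level at most $Q$, as $Q\to\infty$. For any function $\xi(q)\to\infty$, they are both nonzero for at least $q/\xi(q)$ such forms of level $q$, for a set of primes $q$ of density one.
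\end{corollary}

The proof also bounds the second moment by its expected order, which is $\log q$ for each level.

\begin{theorem}\label{second}
We have
$$
\sum_{\substack{Q\leqslant q\leqslant 2Q\\ q\ {\rm prime}}}\frac1q\sump_{t_j\in I}\frac{|L(\frac12,f\times u_j)|^2}{L(1,\sym^2u_j)}\ll_{f,I}Q .
$$
\end{theorem}

\noindent{\bf Remarks} 1. We do not settle Li's question for the forms of level one, nor for every prime level. The constant $c$ that we obtain tends to zero with $\delta$.

\noindent 2. The family has size $q$ and $|L(\frac12,f\times u_j)|^2$ has conductor $q^6$. The second moment at one level is therefore comparable to the sixth moment of the Riemann zeta function, and the spectral large sieve overestimates it by $q^{1/2}$. Moments of this degree have been bounded with Lindel\"of strength at special points [Yo1] and with an average over the nebentypus [CL], [KMP].

\noindent 3. We assume neither that $f$ is selfdual nor the Ramanujan conjecture. Congruences, which recently gave the nonvanishing of the central value for all holomorphic eigenforms of level one and root number $1$ [Ji], are not available for Maass forms.

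\noindent 4. If $f$ is the symmetric square lift of a Maass form $\varphi$, the product in \eqref{count} is the $L$-value in the formula of Watson [Wa] and Ichino [Ic] for the period of $\varphi(z)\varphi(qz)u_j(z)$. So Theorem \ref{main} counts nonvanishing periods.

\medskip
We compare three mollified moments by H\"older's inequality. The first moment of the product and the third moment of $L(\frac12,u_j)$ are treated at every single level, the former with the Poisson and Voronoi formulas as in [Li] and [Kh]. For the second moment of $L(\frac12,f\times u_j)$ an upper bound suffices. We may therefore average it over $q$, replace the primes by a sieve weight, and apply the Kuznetsov formula a second time to pass from levels of size $Q$ to levels of size $Q^{1/2}$. This exchange of levels goes back to Deshouillers and Iwaniec [DI]. Baluyot, Chandee and Xiannan Li [BCL] developed it for low-lying zeros under GRH and proposed its use for high moments. Our cutoffs are smooth on the logarithmic scale, as in the sieve computations of Green and Tao [GT]. This reduces every diagonal term to an Euler product.

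\section{Automorphic forms and summation formulas}

Implied constants may depend on $f$, $I$, $\ve$ and on fixed test functions. We write $e(x)=e^{2\pi ix}$ and $\|w\|_J=\max_{i\leqslant J}\sup|w^{(i)}|$.

We begin with ${\rm GL}(3)$, for which see [Go]. Put $a_p=A(1,p)$. The Satake parameters $\alpha_1(p),\alpha_2(p),\alpha_3(p)$ are the roots of $X^3-a_pX^2+\bar a_pX-1$. Their largest modulus $b_p$ satisfies $1\leqslant b_p\leqslant2+|a_p|$. Let $\mu_1,\mu_2,\mu_3$ be the archimedean parameters. By [KS],
\begin{equation}\label{KS}
b_p\leqslant p^{5/14},\qquad A(m,n)\ll(mn)^{5/14+\ve},\qquad|\Re\mu_i|\leqslant\tfrac5{14}.
\end{equation}
Rankin-Selberg theory and the Hecke relations give
\begin{equation}\label{RS}
\sum_{m\leqslant N_1}\sum_{n\leqslant N_2}|A(m,n)|^2\ll(N_1N_2)^{1+\ve},\qquad
\sum_p\frac{b_p^2\log p}{p^{1+y}}\ll\frac1y\quad(y>0).
\end{equation}
In particular $\sum_pb_p^3p^{-3/2}$ and $\sum_pb_p^4p^{-2}$ converge. Let $\kappa=1$ if $\tilde f=f$ and $\kappa=0$ otherwise. The functions $L(s,f)$, $L(s,f\times f)$ and $L(s,f\times\tilde f)$ have order exactly $0$, $-\kappa$ and $-1$ at $s=1$, see [Sh]. Taking logarithms we find, as $s\to0$ with $\Re s>0$,
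\begin{equation}\label{primes}
\sum_p\frac{c(p)}{p^{1+s}}=\langle c\rangle\log\frac1s+{\rm const}+o(1)
\end{equation}
for the following sequences $c$:
$$
\langle1\rangle=\langle|a_p|^2\rangle=1,\qquad\langle a_p^2\rangle=\langle\bar a_p^2\rangle=\kappa,\qquad\langle a_p\rangle=\langle\bar a_p\rangle=0 .
$$

\begin{lemma}\label{voronoi}
Let $w$ be smooth and supported in $[1,2]$, with $w^{(i)}\ll K^i$ for $0\leqslant i\leqslant3$, where $K\geqslant1$. For $N\geqslant\frac12$ and integers $a$ and $c,m\geqslant1$,
$$
\sum_nA(m,n)e\Big(\frac{an}c\Big)w\Big(\frac nN\Big)\ll\big(mc^{3/2}K^2\big)^{1+\ve}.
$$
\end{lemma}
\noindent{\bf Proof.} We may assume $(a,c)=1$. By the Voronoi formula ([MS], [GL]) the sum equals
$$
c\sum_\pm\int\limits_{(-\ve)}\tilde w(s)G_\pm(s)\sum_{n_1|cm}\sum_{n_2\geqslant1}\frac{A(n_2,n_1)}{n_1n_2}S\Big(m\bar a,\pm n_2;\frac{mc}{n_1}\Big)\Big(\frac{Nn_1^2n_2}{c^3m}\Big)^sds,
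$$
where $\tilde w$ is the Mellin transform and the gamma factors satisfy $G_\pm(s)\ll|s|^{3/2+3\ve}$. Weil's bound for the Kloosterman sum is $(mc^{1/2})^{1+\ve}$. By \eqref{RS} the same bound holds for the double sum. Cauchy's inequality and Plancherel's theorem bound $\int|\tilde w(s)G_\pm(s)\,ds|$ by
$$
\Big(\int|\tilde w(s)|^2\Big(1+\frac{|s|}K\Big)^6|ds|\Big)^{1/2}\Big(\int|s|^{3+6\ve}\Big(1+\frac{|s|}K\Big)^{-6}|ds|\Big)^{1/2}\ll K^{2+3\ve}.\quad\Box
$$

We turn to ${\rm GL}(2)$. For $r\geqslant1$, let $\int_{(r)}d\varpi$ denote the sum over orthonormal bases of Maass cusp forms and of holomorphic cusp forms of all even weights for $\Gamma_0(r)$, together with the integral over the Eisenstein series. Let $\int_{(r)}^0$ be the same without the holomorphic forms. The spectral parameter is $t_\varpi$, with $t_\varpi=i(k-1)/2$ in weight $k$. The Fourier coefficients $\rho_\varpi(n)$ carry the usual normalizing factors, so that the formulas of [DI] and [CI] read as follows.

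Call $h$ {\it admissible} if it is even, holomorphic and $O(e^{-|t|^2/2})$ in $|\Im t|\leqslant10$, and vanishes at the zeros of $\cosh\pi t$ in this strip. The admissible functions
$$
h_0(t)=e^{-t^2}\prod_{l=0}^9\big(t^2+(l+\hf)^2\big),\qquad h_1(t)=e^{-t^2}h_0(t)
$$
are positive on $\mathbb R\cup i(-\frac12,\frac12)$. Kuznetsov's formula is
\begin{equation}\label{kuz}
\int_{(r)}^0h(t_\varpi)\overline{\rho_\varpi(m)}\rho_\varpi(n)\,d\varpi=\delta(m,n)H+\cK_r^+(m,n),
\end{equation}
where
$$
H=\frac1\pi\int_{\mathbb R}h(t)\tanh(\pi t)t\,dt,\qquad
\cK_r^\pm(m,n)=\sum_{r|c}\frac{S(\pm m,n;c)}cH^\pm\Big(\frac{4\pi\sqrt{mn}}c\Big),
$$
$$
H^+(x)=2i\int_{\mathbb R}J_{2it}(x)\frac{h(t)t\,dt}{\cosh\pi t},\qquad
H^-(x)=\frac4\pi\int_{\mathbb R}K_{2it}(x)\sinh(\pi t)h(t)t\,dt .
$$
For the even spectrum alone, the right side of \eqref{kuz} becomes $\frac12(\delta(m,n)H+\cK_r^++\cK_r^-)$. With $\vartheta=x\frac d{dx}$ we have
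\begin{equation}\label{Hbound}
\vartheta^iH^\pm(x)\ll_i\min(x,1)^{20}(1+x)^i .
\end{equation}
For $x\leqslant1$, write $H^-$ in the same form as $H^+$ with $I_{2it}$ for $J_{2it}$, move the contour to $\Im t=-10$ and use the power series. For $x\geqslant1$, use the recurrences for $J_\nu'$, $K_\nu'$ and the bound $J_\nu(x),K_\nu(x)\ll e^{\pi|\Im\nu|}$ for bounded $\Re\nu$.

In the other direction, for $\Phi\in C_c^\infty(0,\infty)$,
\begin{equation}\label{inv}
\sum_{r|c}\frac{S(m,n;c)}c\Phi\Big(\frac{4\pi\sqrt{mn}}c\Big)=\int_{(r)}\check\Phi(\varpi)\overline{\rho_\varpi(m)}\rho_\varpi(n)\,d\varpi .
\end{equation}
Here $\check\Phi(\varpi)=\int_0^\infty\Phi(x)\mathcal J_\varpi(x)\frac{dx}x$, and $\mathcal J_\varpi$ is a constant times $(J_{2it}-J_{-2it})/\sinh\pi t$ or $i^kJ_{k-1}$. We need only the standard facts
\begin{equation}\label{kernel}
\mathcal J_\varpi(x)\ll1+x^{-1/2},\qquad\cD\mathcal J_\varpi=-4t_\varpi^2\mathcal J_\varpi,\qquad\text{where }\cD=\vartheta^2+x^2 .
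\end{equation}
For $T\geqslant1$ the large sieve ([DI], Theorem 2) states that
\begin{equation}\label{LS}
\int_{(r),\,|t_\varpi|\leqslant T}\Big|\sum_{n\leqslant N}c_n\rho_\varpi(n)\Big|^2d\varpi\ll N^\ve\Big(T^2+\frac Nr\Big)\sum_{n\leqslant N}|c_n|^2 .
\end{equation}

We use the bases of [BM] for cusp forms and of [Yo2, \S8] for Eisenstein series. Each newform $\sigma$ of level $r_0|r$, cuspidal or Eisenstein, gives $\tau(r/r_0)$ basis elements $\varpi$, with
\begin{equation}\label{basis}
\rho_\varpi(n)=\rho_\sigma\sum_{l|(n,r/r_0)}\xi_\varpi(l)\,l^{1/2}\lambda_\sigma(n/l),\qquad\xi_\varpi(l)\ll r^\ve .
\end{equation}
One of them is $\sigma$ itself, normalized on $\Gamma_0(r)$, with coefficients $\rho_\sigma\lambda_\sigma(n)$. The local exponents of $\sigma$ are at most $\frac7{64}$ by [KS], so $\lambda_\sigma(n)\ll n^{7/64+\ve}$. For $r=q$ and $\sigma=u_j$ we put
\begin{equation}\label{omega}
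\omega_j=|\rho_{u_j}|^2\asymp\frac1{qL(1,\sym^2u_j)} .
\end{equation}

We shall multiply Dirichlet polynomials in the Hecke algebra $\cT$, which has basis $T_n$, $n\geqslant1$, and product $T_mT_n=\sum_{d|(m,n)}T_{mn/d^2}$. We realize $T_n$ as the random variable $\prod_{p^k\|n}\sin((k+1)\theta_p)/\sin\theta_p$, where the $\theta_p\in[0,\pi]$ are independent with law $\frac2\pi\sin^2\theta\,d\theta$. Then $\E(T_mT_n)=\delta(m,n)$. For $P=\sum P(n)T_n$ we define $\rho_\varpi(P)$ and $\lambda_\sigma(P)$ by linearity, and $\cK_r^\pm(P,P')$ by bilinearity. Note that $\lambda_j(PP')=\lambda_j(P)\lambda_j(P')$ if $P'$ is supported on $n<q$.

\begin{lemma}\label{prime}
For $q$ prime, $h$ admissible and $P,P'\in\cT$,
\begin{equation}\label{trace}
\sump_j\omega_jh(t_j)\lambda_j(P)\lambda_j(P')=\frac H2\E(PP')+\frac12\sum_\pm\cK_q^\pm(P,P')-\cO_q(P,P'),
\end{equation}
where $\cO_q$ is the contribution of the even oldforms and the Eisenstein series. It satisfies
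\begin{equation}\label{old}
\cO_q(P,P')\ll q^{-1+\ve}\sup_\sigma(1+|t_\sigma|)^3|h(t_\sigma)|\,|P|_\sigma|P'|_\sigma .
\end{equation}
Here $\sigma$ runs over the Maass forms and Eisenstein series of level one, and $|P|_\sigma=|\lambda_\sigma(P)|+q^{1/2}|\sum_nP(qn)\lambda_\sigma(n)|$. If $P$ is supported on $n\leqslant q^{1/2}$, then
\begin{equation}\label{short}
\sump_j\omega_jh_0(t_j)|\lambda_j(P)|^2\ll\E|P|^2 .
\end{equation}
\end{lemma}
\noindent{\bf Proof.} Formula \eqref{trace} is Kuznetsov's formula for the even spectrum. For $\sigma$ of level one, $|\rho_\sigma|^2$ is divided by $q+1$ on passing to $\Gamma_0(q)$. Hence \eqref{old} follows from \eqref{basis} and the case $r=N=1$ of \eqref{LS}. By \eqref{Hbound},
\begin{equation}\label{trivial}
\cK_q^\pm(m,n)\ll(mn)^{10}q^{-20},
\end{equation}
and \eqref{short} follows from \eqref{kuz} by positivity. $\Box$

\section{$L$-functions and mollifiers}

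From now on $q$ is a prime in $[Q,2Q]$, and $o(1)$ refers to $Q\to\infty$, uniformly in $q$. We fix a sufficiently small absolute constant $\eta>0$. The constants in exponents $O(\eta)$ are absolute.

Consider the Dirichlet series with coefficients in $\cT$
$$
\cL_f(s)=\sum_{m,n\geqslant1}\frac{A(m,n)T_n}{(m^2n)^s}=\prod_p\prod_{k=1}^3\prod_\pm\Big(1-\frac{\alpha_k(p)e^{\pm i\theta_p}}{p^s}\Big)^{-1},
$$
$$
\cL_1(s)=\sum_{n\geqslant1}\frac{T_n}{n^s}=\prod_p\prod_\pm\Big(1-\frac{e^{\pm i\theta_p}}{p^s}\Big)^{-1}.
$$
Their real powers are defined by the Euler products. For any such series $\cL(s)=\sum c_kk^{-s}$ and $\phi\in C_c^\infty(\mathbb R)$, put
$$
\cL[\phi]=\sum_{k\geqslant1}\frac{c_k}{\sqrt k}\,\phi\Big(\frac{\log k}{\log Q}\Big)\in\cT .
$$
Fix a real $\psi\in C_c^\infty(-1,\eta)$ with $\psi(0)=1$. Our mollifiers are $M$ and $R^2$, where
\begin{equation}
M=\cL_f^{-1}[\psi],\qquad R=\cL_1^{-1/2}[\psi].
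\end{equation}
Both $M$ and $R$ are supported on $n\leqslant Q^\eta$ and have coefficients $\ll Q^{O(\eta)}$. Those of $R$ are real.

Let $\epsilon_j=\pm1$ be the root number of $u_j$, and put $\gamma_0(s,t)=\pi^{-s}\Gamma(\frac{s+it}2)\Gamma(\frac{s-it}2)$. Then
\begin{equation}\label{FE}
\Lambda_j(s):=q^{(s-1/2)/2}\gamma_0(s,t_j)L(s,u_j)=\epsilon_j\Lambda_j(1-s).
\end{equation}
The function $L(s,f\times u_j)$ is entire. It has conductor $q^3$, gamma factor $\gamma(s,t_j)=\prod_k\gamma_0(s-\mu_k,t_j)$ and root number $\epsilon_j^3=\epsilon_j$. For real $t$ let $\varrho(t)=\overline{\gamma(\frac12,t)}/\gamma(\frac12,t)$. This equals $1$ if $\tilde f=f$.

We fix three more real functions:
\begin{itemize}
\item an even $g\in C_c^\infty(-\eta,\eta)$ with integral $1$;
\item $\Psi\in C_c^\infty(-1,\frac32+3\eta)$, equal to $1$ on $[-\frac12,\frac32+2\eta]$;
\item $\chi\in C_c^\infty(-1,1+2\eta)$, equal to $1$ on $[0,1+\eta]$.
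\end{itemize}
Put $\phi_*(x)=\Psi(x)\int_{x-3/2}^\infty g(y)\,dy$. It equals $1$ near $x=0$.

\begin{lemma}\label{afe}
1) For some $C=C(\eta)$ and all $j$,
$$L(\hf,u_j)=\lambda_j(\cL_1[\chi])+O\big(Q^{-10}(1+|t_j|)^C\big).$$
2) For $t_j\in I$ there is $\phi_j\in C_c^\infty(-1,\frac32+3\eta)$ such that
$$
L(\hf,f\times u_j)=\lambda_j(\cL_f[\phi_j])+\epsilon_j\varrho(t_j)\overline{\lambda_j(\cL_f[\phi_j])}+O(Q^{-10}),
$$
and $\|\phi_j-\phi_*\|_J=o(1)$ for each fixed $J$, uniformly in $j$.
\end{lemma}
\noindent{\bf Proof.} 1) Apply Mellin inversion and move the contour far to the left, using \eqref{FE}. The cutoff equals $1$ up to $Q^{1+\eta}$, which exceeds $q$ by a power of $Q$, so the remaining integral is negligible.

2) Write $L(s,f\times u_j)=\sum c_kk^{-s}$. For every $X>0$ we have ([IK], Theorem 5.3)
$$
L(\hf,f\times u_j)=\sum_k\frac{c_k}{\sqrt k}V_j\Big(\frac k{Xq^{3/2}}\Big)+\epsilon_j\varrho(t_j)\sum_k\frac{\bar c_k}{\sqrt k}\overline{V_j}\Big(\frac{kX}{q^{3/2}}\Big).
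$$
Uniformly for $t_j\in I$, we have $V_j(y)=1+O(y^{1/10})$ and $V_j(y)\ll_A(1+y)^{-A}$. Put $X=Q^y$ and integrate against $g(y)\,dy$. The weight in the first sum becomes $(v_j*g)(\log k/\log Q)$, where $v_j(x)=V_j(Q^xq^{-3/2})$. Since $g$ is even, the weight in the second sum is its conjugate.

Take $\phi_j=\Psi\cdot(v_j*g)$. The terms removed by $\Psi$ are negligible, and the condition $q\nmid m$ is automatic in the others. The $v_j$ are uniformly bounded and tend to the indicator function of $x<\frac32$, uniformly away from $\frac32$. This gives the last assertion. $\Box$

\medskip
For a large integer $J$, chosen in Section 6, put
$$
D_j=\sup_\phi\frac{|\lambda_j(\cL_f[\phi]M)|}{\|\phi\|_J},\qquad U_j=L(\hf,u_j)\lambda_j(R)^2,
$$
where $\phi$ runs over the nonzero elements of $C_c^\infty(-1,\frac32+3\eta)$. We have $U_j\geqslant0$, because $L(\frac12,u_j)\geqslant0$ by [Gu]. The theorems will follow from four propositions.

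\begin{proposition}\label{P2}
We have
$$\sum_{\substack{Q\leqslant q\leqslant2Q\\ q\ {\rm prime}}}\sump_j\omega_jh_0(t_j)D_j^2\ll\frac Q{\log Q}.$$
If $M$ is replaced by $1$ in the definition of $D_j$, the sum is $O(Q)$.
\end{proposition}

\begin{proposition}\label{P3}
For every prime $q\in[Q,2Q]$ we have $\sum_j'\omega_jh_1(t_j)U_j^3\ll1$.
\end{proposition}

\begin{proposition}\label{P1}
Let $\Pi\in\{f,\tilde f\}$ and let $h$ be a fixed admissible function. For every prime $q\in[Q,2Q]$,
\begin{equation}\label{first}
\sump_j\omega_jh(t_j)\lambda_j(\cL_\Pi[\phi_*]M)\,U_j=c_\Pi H+o(1).
\end{equation}
The constants $c_\Pi$ do not depend on $h$. We have $c_f>0$, and $c_{\tilde f}=0$ if $\tilde f\neq f$.
\end{proposition}

\begin{proposition}\label{Pw}
Let $K\geqslant2$ and let $q$ be large. Then $\omega_j\ll K^2e^K/q$ for all $t_j\in I$, apart from a set of $j$ on which the sum of the $\omega_j$ is $O(K^{-2})$.
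\end{proposition}

\noindent{\bf Deduction of the theorems.} Theorem \ref{second} follows from Lemma \ref{afe}, \eqref{omega} and the second part of Proposition \ref{P2}.

For Theorem \ref{main}, let $\delta<1$. By Proposition \ref{P2}, all but $\delta Q/\log Q$ of the primes satisfy
\begin{equation}\label{good}
\sump_j\omega_jh_1(t_j)(D_j+1)^2\ll\delta^{-1}.
\end{equation}
We keep only these primes. For any set $S$ of indices, H\"older's inequality and Proposition \ref{P3} give
\begin{equation}\label{holder}
\sum_{j\in S}\omega_jh_1(t_j)(D_j+1)U_j\ll\delta^{-1/2}\Big(\sum_{j\in S}\omega_jh_1(t_j)\Big)^{1/6}.
\end{equation}
By \eqref{short} the right side is always $O(\delta^{-1/2})$.

Let $h$ be continuous, even and supported in $\pm I$, and set it equal to zero on the imaginary axis. Then $h/h_1$ is a uniform limit on the spectrum of polynomials in $e^{-t^2}$, and $h_1$ times such a polynomial is admissible. Since $|\lambda_j(\cL_{\tilde f}[\phi_*]M)|=|\lambda_j(\cL_f[\phi_*]M)|\ll D_j$, the bound \eqref{holder} extends \eqref{first} to this $h$.

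Put $Z_j=L(\frac12,f\times u_j)\lambda_j(M)U_j$. We have $U_j=0$ when $\epsilon_j=-1$. So for $t_j\in I$, Lemma \ref{afe} gives
$$
Z_j=\Big(\lambda_j(\cL_f[\phi_*]M)+\varrho(t_j)\lambda_j(\cL_{\tilde f}[\phi_*]M)+o(D_j+1)\Big)U_j\ll(D_j+1)U_j .
$$
Fix a nonzero $h\geqslant0$ as above and apply \eqref{first} to $h$ and to $h\varrho$. We get
$$
\sump_j\omega_jh(t_j)Z_j=2^\kappa c_fH+o(1)\gg1 .
$$
Let $S$ consist of the $j$ with $t_j\in I$ and $|Z_j|\geqslant c_1$. For a small constant $c_1>0$ we then have $\sum_S\omega_j|Z_j|\gg1$. Hence \eqref{holder} yields
$$\sum_{j\in S}\omega_j\gg\delta^3 .$$

By \eqref{short} and \eqref{d2} below, the $j$ with $t_j\in I$ and $|\lambda_j(MR^2)|>(\log Q)^{7/2}$ have total weight $O(1/\log Q)$. Remove them from $S$. Remove also the exceptional set of Proposition \ref{Pw}, with $K$ a large multiple of $\delta^{-3/2}$. What remains has total weight $\gg\delta^3$, and each of its members has $\omega_j\ll_\delta1/q$ and
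$$|L(\hf,f\times u_j)L(\hf,u_j)|\geqslant c_1(\log Q)^{-7/2}.$$
This proves \eqref{count}. $\Box$

\section{The diagonal terms}

A function $\phi\in C_c^\infty(-2,2)$ can be written as
$$
\phi(x)=\int_{\mathbb R}\hat\phi(\xi)e^{-(1+i\xi)x}d\xi,\qquad\hat\phi(\xi)\ll_A\|\phi\|_A(1+|\xi|)^{-A}.
$$
Fix finitely many symbols $\Pi_l\in\{f,\tilde f,1\}$ and real exponents $\nu_l$. For $z_l=1+i\xi_l$, let $Y_p$ be the Euler factor at $p$ of
$$\prod_l\cL_{\Pi_l}\Big(\frac12+\frac{z_l}{\log Q}\Big)^{\nu_l},$$
and put $E(z)=\prod_p\E Y_p$. We have
$$
\log Y_p=\sum_{n\geqslant1}\frac{2\cos n\theta_p}{np^{n/2}}g_n,\qquad g_n=\sum_l\nu_ls_l(p^n)p^{-nz_l/\log Q},
$$
where $s_l(p^n)$ is the $n$-th power sum of the Satake parameters of $\Pi_l$. For $f$ the first two power sums are $a_p$ and $a_p^2-2\bar a_p$; for $\Pi_l=1$ all of them are $1$.

The mean of $2\cos n\theta_p$ is $-1$ for $n=2$ and $0$ for the other $n\geqslant1$. The mean of $4\cos^2\theta_p$ is $1$. Since $b_pp^{-1/2}\leqslant2^{-1/7}$, it follows that
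\begin{equation}\label{local}
\E Y_p=1+\frac{c_p}p+O\Big(\frac{b_p^3}{p^{3/2}}\Big),\qquad c_p=\frac{g_1^2-g_2}2\ll b_p^2\,p^{-2/\log Q}.
\end{equation}
So the product $E(z)$ converges absolutely, uniformly in $\xi$. Using finite Euler products and passing to the limit, we obtain
\begin{equation}\label{fourier}
\E\prod_l\cL_{\Pi_l}^{\nu_l}[\phi_l]=\int E(z)\prod_l\hat\phi_l(\xi_l)\,d\xi_l .
\end{equation}

\begin{lemma}\label{ratio}
Let $\nu,\nu',\nu''$ be the sums of the exponents attached to the symbols $f,\tilde f,1$, and let $\Xi=2+\max|\xi_l|$.\\
1) For some constant $C$ we have $E(z)\ll\Xi^C(\log Q)^{\lambda}$, where
$$\lambda=\nu\nu'+\frac\kappa2(\nu^2-\nu+\nu'^2-\nu')+\frac12(\nu''^2-\nu'').$$
2) If $\nu=\nu'=\nu''=0$ and $z$ is fixed, then $E(z)=\exp\big(\sum_pc_p/p+o(1)\big)$.
\end{lemma}
\noindent{\bf Proof.} By \eqref{local}, $e^{-c_p/p}\,\E Y_p=1+O(b_p^3p^{-3/2})$, and these errors are summable. Hence $E(z)\ll\exp(\Re\sum c_p/p)$. Replacing every $z_l$ by $1$ changes $c_p$ by
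$$
\ll b_p^2p^{-1/\log Q}\min\Big(1,\frac{\Xi\log p}{\log Q}\Big)\ll b_p^2\log p\int_{1/\log Q}^{(1+\Xi)/\log Q}p^{-y}dy .
$$
By \eqref{RS} this changes $\sum c_p/p$ by $O(\log\Xi)$. When every $z_l$ equals $1$,
$$
2c_p\,p^{2/\log Q}=(\nu a_p+\nu'\bar a_p+\nu'')^2-\nu(a_p^2-2\bar a_p)-\nu'(\bar a_p^2-2a_p)-\nu'',
$$
and \eqref{primes} gives $\sum c_p/p=\lambda\log\log Q+O(1)$. This proves 1). In case 2), for fixed $p$ each $g_n$ tends to $0$, so $e^{-c_p/p}\,\E Y_p\to1$. Now apply dominated convergence. $\Box$

\medskip
The conjugate of $\cL_f^{\nu}[\phi]$ is $\cL_{\tilde f}^{\nu}[\bar\phi]$. So \eqref{fourier} and the lemma give, for some integer $J_0\geqslant3$ and all $\phi\in C_c^\infty(-2,2)$,
\begin{equation}\label{d1}
\E|\cL_f[\phi]M|^2\ll\|\phi\|_{J_0}^2,\qquad\E|\cL_f[\phi]|^2\ll\|\phi\|_{J_0}^2\log Q,
\end{equation}
\begin{equation}\label{d2}
\E|MR^2|^2\ll(\log Q)^{4+2\kappa}.
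\end{equation}
We have $\E(T_mT_nT_l)=0$ unless $m/n$ is a ratio of divisors of $l$. Hence the double Dirichlet series $\E\big(\cL_1(\frac12+u)^2\cL_1(\frac12+v)R^6\big)$ converges absolutely for $\Re u,\Re v>0$. Expand only the six factors $R$ as in \eqref{fourier}. On $\Re u=\Re v=1/\log Q$ this gives
\begin{equation}\label{d3}
\E\big(\cL_1(\hf+u)^2\cL_1(\hf+v)R^6\big)\ll\big((|u|+|v|)\log Q\big)^C .
\end{equation}

\begin{lemma}\label{mainterm}
For $\Pi\in\{f,\tilde f\}$ we have $\E\big(\cL_\Pi[\phi_*]M\cL_1[\chi]R^2\big)=2c_\Pi+o(1)$. Here $c_f>0$, and $c_{\tilde f}=0$ if $\tilde f\neq f$.
\end{lemma}
\noindent{\bf Proof.} If $\Pi=\tilde f\neq f$, then $(\nu,\nu',\nu'')=(-1,1,0)$ and $\lambda=-1$. The mean is then $O(1/\log Q)$.

Let $\Pi=f$. Attach the variables $z,w,z',w_1,w_2$ to the factors $\cL_f[\phi_*]$, $M$, $\cL_1[\chi]$, $R$, $R$. Let $x,y,x',y_1,y_2$ be the corresponding numbers $p^{-z/\log Q}$, $p^{-w/\log Q}$, and so on. Then
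\begin{align*}
c_p={}&a_p^2(y^2-xy)+\bar a_p(x^2-y^2)+a_p(x-y)\Big(x'-\frac{y_1+y_2}2\Big)\\
&-\frac12x'(y_1+y_2)+\frac38(y_1^2+y_2^2)+\frac14y_1y_2 .
\end{align*}
By \eqref{primes} and Lemma \ref{ratio}, $E$ tends to
$$
\Big(\frac{z+w}{2w}\Big)^\kappa E_1(z',w_1,w_2),\qquad
E_1=\frac{(z'+w_1)^{1/2}(z'+w_2)^{1/2}}{(2w_1)^{3/8}(2w_2)^{3/8}(w_1+w_2)^{1/4}},
$$
and part 1) of that lemma lets us pass to the limit in \eqref{fourier}. Since $\phi_*(0)=\psi(0)=1$ and $\phi_*'(0)=0$, the integral in $z$ and $w$ equals $2^{-\kappa}$. Let $F(z')$ be the integral of $E_1$ in $w_1,w_2$ against $\hat\psi\,\hat\psi$. It is holomorphic for $\Re z'>-1$. It remains to show that $\int\hat\chi(\xi)F(1+i\xi)\,d\xi>0$.

Consider the entire functions
$$F_Q(z')=\sum_nR^2(n)n^{-1/2-z'/\log Q}=\E\big(\cL_1[\chi(x)e^{-z'x}]R^2\big).$$
By Lemma \ref{ratio} they are locally uniformly bounded. The computation above, with the first two factors omitted, shows that $F_Q\to F$ on $\Re z'=1$ and that $F_Q(0)\to\int\hat\chi(\xi)F(1+i\xi)\,d\xi$. By Vitali's theorem this integral equals $F(0)$. Writing $(w_1+w_2)^{-1/4}$ as a gamma integral, we find
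$$
F(0)=\frac{2^{-3/4}}{\Gamma(\frac14)}\int_0^\infty\psi_1(x)^2x^{-3/4}dx,\qquad
\psi_1(x)=\int\hat\psi(\xi)(1+i\xi)^{1/8}e^{-(1+i\xi)x}d\xi .
$$
The function $\psi_1$ is real, and $\int_0^\infty\psi_1(x)x^{-7/8}dx=\Gamma(\frac18)\psi(0)\neq0$. Hence $F(0)>0$. $\Box$

\section{Sums of Kloosterman sums - a single level}

By a {\it block} we mean an element of $\cT$ of the form
\begin{equation}\label{block}
B=\sum_{n\geqslant1}\frac{A(m,dn)}{\sqrt n}w\Big(\frac nN\Big)T_{kn},\qquad d,k\leqslant Q^{3\eta},\quad\frac12\leqslant N\leqslant\frac{Q^{3/2+4\eta}}{m^2},
\end{equation}
with $w$ smooth and supported in $[1,2]$. Let $P$ be one of $1$, $M$, $MR^2$, and let $\phi\in C_c^\infty(-2,\frac32+4\eta)$. The multiplication rule in $\cT$ and a smooth partition of unity with $O(\log Q)$ values of $N$ give
\begin{equation}\label{decomp}
\cL_f[\phi]P=\sum_{d,k}\frac{P(dk)}{\sqrt d}\sum_m\frac1m\sum_NB .
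\end{equation}
The weights of these blocks satisfy $\|w\|_i\ll_i\|\phi\|_i$. Everything in this section applies equally to $\tilde f$.

\begin{lemma}\label{single}
Let $B$ be a block and let $B'=\sum_ll^{-1/2}w_1(l/L)T_l$, where $\frac12\leqslant L\leqslant Q^2$ and $w_1$ is supported in $[1,2]$. Suppose that $w$ and $w_1$ have bounded derivatives. Then
$$\cK_q^\pm(B,B')\ll Q^{O(\eta)}mN^{7/4}L^{1/4}q^{-3}.$$
\end{lemma}
\noindent{\bf Proof.} Fix a modulus $c$ divisible by $q$. Put $X=\sqrt{kNL}/c$, $X_1=1+X$ and
$$
\Omega(x,y)=\frac{w(x/N)w_1(y/L)}{\sqrt{xy}}H^\pm\Big(\frac{4\pi\sqrt{kxy}}c\Big).
$$
Poisson summation gives
$$
\sum_lS(\pm kn,l;c)\Omega(n,l)=\sum_{\substack{\ell\in\mathbb Z\\(\ell,c)=1}}e\Big(\pm\frac{kn\bar\ell}c\Big)\int\Omega(n,y)e\Big(\frac{\ell y}c\Big)dy .
$$
Here $\ell\neq0$, because $c>1$. We have $\bar\ell/c\equiv-\bar c/\ell+1/(c\ell)\pmod1$. So the term with index $\ell$ is $e(\mp kn\bar c/\ell)W_\ell(n)$, where
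$$W_\ell(x)=e\Big(\pm\frac{kx}{c\ell}\Big)\int\Omega(x,y)e\Big(\frac{\ell y}c\Big)dy .$$

Let $L^*=cX_1/L$, so that $kN/c\leqslant X_1L^*$. By \eqref{Hbound} and integration by parts in $y$,
$$
\vartheta^iW_\ell(x)\ll\Big(\frac LN\Big)^{1/2}\min(X,1)^{20}\Big(1+\frac{|\ell|}{L^*}\Big)^{-4}K_\ell^i,\qquad K_\ell=X_1\Big(1+\frac{L^*}{|\ell|}\Big).
$$
In the sum over $n$, detect the divisibility of $dn$ by $d$ with additive characters. Then apply Lemma \ref{voronoi} with denominator $d|\ell|$. We have
$$
\sum_{\ell\neq0}|\ell|^{3/2}K_\ell^2\Big(1+\frac{|\ell|}{L^*}\Big)^{-4}\ll X_1^2(L^*)^{5/2}.
$$
Therefore, up to a factor $(cQ)^\ve$, the modulus $c$ contributes
$$
\ll\frac{md^{3/2}}c\Big(\frac LN\Big)^{1/2}\min(X,1)^{20}X_1^{9/2}\Big(\frac cL\Big)^{5/2}\ll\frac{md^{3/2}k^{9/4}N^{7/4}L^{1/4}}{c^3}.
$$
In the last step we used $\min(X,1)^{20}X_1^{9/2}\ll X^{9/2}$. Now sum over $c$. $\Box$

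\medskip
\noindent{\bf Proof of Proposition \ref{P1}.} Put $P=\cL_\Pi[\phi_*]MR^2$ and $P'=\cL_1[\chi]$. By Lemma \ref{afe} and the trivial bound $\lambda_j(P)\ll Q^2$, the left side of \eqref{first} is the left side of \eqref{trace} plus $o(1)$. Lemma \ref{mainterm} evaluates the diagonal term.

Split $P'$ into pieces $B'$ with $L\leqslant Q^{1+2\eta}$. By \eqref{decomp} and Lemma \ref{single},
$$\cK_q^\pm(P,P')\ll Q^{\frac{21}8+\frac14-3+O(\eta)}\sum_mm^{-7/2}\ll Q^{-\frac18+O(\eta)}.$$

It remains to bound $\cO_q$. Let $\sigma$ have level one. Trivially $|P'|_\sigma\ll Q^{39/64+O(\eta)}$. In both terms of $|P|_\sigma$ the factor $\lambda_\sigma(MR^2)\ll Q^{O(\eta)}$ splits off. The rest of the first term is a smoothly truncated Dirichlet series of $L(\frac12,\Pi\times\sigma)$. In the second term we have $m^2n<q$, so $A(m,qn)=a_qA(m,n)$. Its rest is thus another such series times a number of modulus $|a_q|$. Since $L(s,\Pi\times\sigma)$ is entire, Mellin inversion and the convexity bound give $|P|_\sigma\ll Q^{5/14+O(\eta)}(1+|t_\sigma|)^2$. By \eqref{old},
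$$\cO_q(P,P')\ll Q^{-1+\frac5{14}+\frac{39}{64}+O(\eta)}=Q^{-\frac{15}{448}+O(\eta)}.\quad\Box$$

\medskip
\noindent{\bf Proof of Proposition \ref{P3}.} Let $G(u)=\int g(y)Q^{uy}dy$. It is even and entire, with $G(0)=1$ and $G(u)\ll_AQ^{\eta|\Re u|}(1+|u|\log Q)^{-A}$. By \eqref{FE},
$$
\Lambda_j(\hf)^3=\frac4{(2\pi i)^2}\int\limits_{(12)}\int\limits_{(12)}\Lambda_j(\hf+u)^2\Lambda_j(\hf+v)G(u)G(v)\frac{du\,dv}{uv}.
$$
This holds for both signs: if $\epsilon_j=-1$, the left side and the $u$-integral vanish. We also have $L(s,u_j)^2=(1-q^{-2s})\lambda_j(\cL_1(s)^2)$, with $\lambda_j$ applied term by term.

Multiply by $\omega_jh_0(t_j)\lambda_j(R)^6$ and sum over $j$. Apply \eqref{trace} term by term with $P=\cL_1(\frac12+u)^2R^6$, $P'=\cL_1(\frac12+v)$ and
$$h(t)=h_0(t)\gamma_0(\hf+u,t)^2\gamma_0(\hf+v,t).$$
This $h$ is admissible, uniformly on the contours. Each of the three resulting terms carries the factor $q^{u+v/2}$.

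By \eqref{trivial} the Kloosterman terms contribute $O(Q^{18-20+O(\eta)})$.

The other two terms involve $h(t)$ only for real $t$. There it is holomorphic in $u,v$ and $O(h_0(t))$ for $0\leqslant\Re u,\Re v\leqslant12$. In $\cO_q$ we move both contours to real part $\frac58$. The series still converge absolutely, and $|P|_\sigma|P'|_\sigma\ll Q^{O(\eta)}$. By \eqref{old} the contribution is $O(Q^{-1/16+O(\eta)})$. In the diagonal term we move both contours to real part $1/\log Q$. By \eqref{d3} and the decay of $G$, it is $O(1)$.

Thus $\sum'\omega_jh_0(t_j)\gamma_0(\frac12,t_j)^3U_j^3\ll1$. The proposition follows, since $U_j\geqslant0$ and $\gamma_0(\frac12,t_j)^3\gg e^{-t_j^2}$. $\Box$

\section{Sums of Kloosterman sums - varying level}

We first bound the mean square of a block at one level. The bound is far from optimal, but it does not grow with $N$, and we shall use it at levels much smaller than $Q$.

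\begin{lemma}\label{dual}
For a block $B$ and $r,T\geqslant1$,
$$
\int_{(r),\,|t_\varpi|\leqslant T}|\rho_\varpi(B)|^2d\varpi\ll\|w\|_3^2\,Q^{O(\eta)}m^{5/7}r^{5/7+\ve}T^{3+\ve}.
$$
\end{lemma}
\noindent{\bf Proof.} By \eqref{basis} we may fix $r_0$ and $l$ with $r_0l|r$. It suffices to bound the mean square, with weights $|\rho_\sigma|^2$ over the newforms $\sigma$ of level $r_0$, of
$$
\frac1{2\pi i}\int\limits_{(2)}\tilde w(s-\hf)N^{s-1/2}Z(s)\,ds,\qquad Z(s)=l^{1/2}\sum_{n:\ l|kn}\frac{A(m,dn)\lambda_\sigma(kn/l)}{n^s}.
$$

The series $Z$ is an Euler product. For $p\nmid mdkr$, summing the geometric series gives
$$Z_p(s)=L_p(s,f\times\sigma)\big(1-\bar a_pp^{-2s}+\lambda_\sigma(p)p^{-3s}\big).$$
The product of the brackets converges absolutely and is bounded for $\Re s\geqslant\frac12+\ve$. For the other primes, denote $p$-parts by a subscript and put $y=k_pn_p/l_p$. By \eqref{KS}, for $\Re s\geqslant\frac12$,
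$$
Z_p(s)\ll(m_pd_p)^{\frac5{14}+\ve}l_p^{\frac12}\sum_{y=1,p,p^2,\ldots}\Big(\frac{yl_p}{k_p}\Big)^{-\frac17+\ve}y^{\frac7{64}+\ve}\ll(m_pd_pl_p)^{\frac5{14}+\ve}k_p^{\frac17},
$$
because $\frac7{64}<\frac17$. For the same reason $L_p(s,f\times\sigma)^{-1}\ll1$ there. As $L(s,f\times\sigma)$ is entire, we may move the contour to $\Re s=\frac12+\ve$, where
$$Z(s)\ll Q^{O(\eta)}r^\ve(ml)^{5/14}|L(s,f\times\sigma)| .$$

Now
$$L(s,f\times\sigma)=\sum_{(m',r_0)=1}\sum_{n}A(m',n)\lambda_\sigma(n)(m'^2n)^{-s}$$
has analytic conductor $O(r_0^3(T|s|)^6)$. By the approximate functional equation it is bounded by sums of length $(r_0^{3/2}(T|s|)^3)^{1+\ve}$; the dependence of the weights on $t_\sigma$ is removed as usual by their Mellin integrals. Apply Cauchy's inequality in $m'$ with weights $1/m'$, then \eqref{LS} at level $r$, then \eqref{RS}. This gives
$$
\int_{|t_\sigma|\leqslant T}|\rho_\sigma|^2|L(s,f\times\sigma)|^2d\sigma\ll(rT|s|)^{O(\ve)}\Big(T^2+\frac{r_0^{3/2}(T|s|)^3}r\Big).
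$$
Since $l\leqslant r$ and $l^{5/7}r_0^{3/2}\leqslant r^{3/2}$, the lemma follows by Minkowski's inequality. $\Box$

\medskip
In the rest of this section $h=h_0$. Fix $W\in C_c^\infty(\frac12,3)$ with $W\geqslant0$ and $W=1$ on $[1,2]$.

\begin{lemma}\label{switch}
Let $B_1,B_2$ be blocks, with parameters indexed accordingly, and let $l\leqslant Q^\eta$. Then
$$
\sum_{l|r}W\Big(\frac rQ\Big)\cK_r^+(\bar B_1,B_2)\ll\|w_1\|_3\|w_2\|_3\,Q^{O(\eta)}(m_1m_2)^{5/14}\Big(\frac{\sqrt{N_1N_2}}Q\Big)^{12/7}.
$$
\end{lemma}
\noindent{\bf Proof.} Write the modulus of the Kloosterman sum as $c=rr'$ and fix $r'$. Then $c$ runs over the multiples of $lr'$, with the weight $W(c/r'Q)$. Put
$$X_0=\frac{\sqrt{k_1k_2N_1N_2}}Q,\qquad X=\frac{X_0}{r'},\qquad X_1=1+X .$$
The argument $x=4\pi\sqrt{k_1n_1k_2n_2}/c$ of $H^+$ lies in $[4X,51X]$. So we may insert $w_0(x/X)$, with $w_0\in C_c^\infty(1,100)$ equal to $1$ on $[4,51]$. Mellin inversion gives
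$$
W\Big(\frac c{r'Q}\Big)=\frac1{2\pi}\int_{\mathbb R}\widetilde W(iy)\Big(\frac x{4\pi X}\Big)^{iy}\Big(\frac{n_1n_2}{N_1N_2}\Big)^{-iy/2}dy .
$$
We absorb the last factor into $w_1$ and $w_2$. All bounds below are polynomial in $y$ and $\widetilde W$ decays rapidly, so we suppress $y$. By \eqref{inv}, the terms with the given $r'$ become
\begin{equation}\label{spectral}
\int_{(lr')}\check\Phi(\varpi)\overline{\rho_\varpi(B_1)}\rho_\varpi(B_2)\,d\varpi,
\end{equation}
where $\Phi=H^+v$ and $v(x)=w_0(x/X)(x/4\pi X)^{iy}$.

We claim that
\begin{equation}\label{check}
\check\Phi(\varpi)\ll\min(X,1)^{19}\Big(1+\frac{|t_\varpi|^2}{X_1}\Big)^{-2}.
\end{equation}
For any smooth functions $F$ and $v$,
\begin{align*}
\cD(Fv)&=(\cD F)v+2(\vartheta F)(\vartheta v)+F\vartheta^2v,\\
\cD((\vartheta F)v)&=(\vartheta\cD F-2x^2F)v+2(\cD F-x^2F)\vartheta v+(\vartheta F)\vartheta^2v .
\end{align*}
The function $\cD^iH^+$ is the transform of the admissible function $(-4t^2)^ih_0(t)$, so it satisfies \eqref{Hbound}. The two identities then give $\cD^2\Phi\ll\min(X,1)^{20}X_1^2$. Also $\Phi\ll\min(X,1)^{20}$. Since $\cD$ is symmetric for the measure $dx/x$, \eqref{check} follows from \eqref{kernel}.

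Split \eqref{spectral} into dyadic ranges of $|t_\varpi|$, and use Cauchy's inequality, Lemma \ref{dual} and \eqref{check}. This bounds it by
$$
\|w_1\|_3\|w_2\|_3\,Q^{O(\eta)}(m_1m_2)^{5/14}r'^{5/7+\ve}\min(X^{3/2},X^{19}).
$$
The sum over $r'\geqslant1$ of the last two factors is $O(Q^\ve X_0^{12/7})$. $\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{P2}.} Selberg's sieve ([IK], Chapter 6) provides numbers $\beta_l\ll l^\ve$, supported on $l\leqslant Q^\eta$, such that $\beta(r)=\sum_{l|r}\beta_l$ has the following properties. It is nonnegative, it equals $1$ at the primes of $[Q,2Q]$, and $\sum_r\beta(r)W(r/Q)\ll Q/\log Q$.

Let $\phi\in C_c^\infty(-2,\frac32+4\eta)$ and $P=\cL_f[\phi]M$. By positivity and \eqref{kuz},
\begin{align*}
\sum_q\sump_j\omega_jh_0(t_j)|\lambda_j(P)|^2&\leqslant\sum_r\beta(r)W\Big(\frac rQ\Big)\int_{(r)}^0h_0(t_\varpi)|\rho_\varpi(P)|^2d\varpi\\
&\ll\frac Q{\log Q}\E|P|^2+\sum_l|\beta_l|\,\Big|\sum_{l|r}W\Big(\frac rQ\Big)\cK_r^+(\bar P,P)\Big| .
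\end{align*}
By \eqref{block}, \eqref{decomp} and Lemma \ref{switch}, the last sum is
$$\ll\|\phi\|_3^2\,Q^{\frac67+O(\eta)}\Big(\sum_mm^{-1+\frac5{14}-\frac{12}7}\Big)^2\ll\|\phi\|_3^2\,Q^{\frac67+O(\eta)}.$$
Together with \eqref{d1} this gives
\begin{equation}\label{onephi}
\sum_q\sump_j\omega_jh_0(t_j)|\lambda_j(\cL_f[\phi]M)|^2\ll\|\phi\|_{J_0}^2\frac Q{\log Q}.
\end{equation}

To pass to the supremum, fix $\Psi_1\in C_c^\infty(-2,\frac32+4\eta)$ equal to $1$ on $[-1,\frac32+3\eta]$, and take $J=J_0+2$. Expand any $\phi$ in the definition of $D_j$ in a Fourier series on $[-2,2]$, and multiply by $\Psi_1$. This shows that
$$D_j\ll\sum_{n\in\mathbb Z}(1+|n|)^{-J}\big|\lambda_j\big(\cL_f[\Psi_1(x)e(nx/4)]M\big)\big| .$$
Minkowski's inequality and \eqref{onephi} prove the first assertion. The second is proved in the same way from the second bound in \eqref{d1}. $\Box$

\section{Removal of the weights}

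\noindent{\bf Proof of Proposition \ref{Pw}.} By \eqref{omega} we need a lower bound for $L(1,\sym^2u_j)$. The form $u_j$ is a twist of the Steinberg representation at $q$, so it is not dihedral. By [GHL] there is $c_2>0$ such that $L(s,\sym^2u_j)$ has no zero in $[s_0,1]$, where $s_0=1-c_2/\log q$. Hence
$$Z(s)=\zeta(s)L(s,\sym^2u_j)=\sum_nc_nn^{-s}$$
satisfies $Z(s_0)\leqslant0$. The $c_n$ are nonnegative, and $c_n=\lambda_j(n)^2$ for squarefree $n<q$. A contour shift to the critical line and the convexity bound give
$$
\sum_n\frac{c_n}{n^{s_0}}e^{-n/q^4}=L(1,\sym^2u_j)\Gamma(1-s_0)q^{4(1-s_0)}+Z(s_0)+O(q^{-1}).
$$
It follows that
\begin{equation}\label{lower}
L(1,\sym^2u_j)\gg\frac1{\log q}\sum_{n<q}\frac{\mu(n)^2\lambda_j(n)^2}n .
\end{equation}

Put $y=q^{1/K^2}$. By \eqref{short} and the inequalities of Markov and Chebyshev, the conditions
$$
\sum_{p\leqslant y}\frac{\lambda_j(p)^2\log p}p\leqslant\frac12\log q,\qquad\Big|\sum_{p\leqslant y}\frac{\lambda_j(p^2)}p\Big|\leqslant K
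$$
hold for all $t_j\in I$ outside a set of total weight $O(K^{-2})$. Assume them, and let $\mathcal P=\prod_{p\leqslant y}(1+\lambda_j(p)^2/p)$. In the expansion of $\mathcal P$, the terms with $n\geqslant q$ contribute at most
$$\frac{\mathcal P}{\log q}\sum_{p\leqslant y}\frac{\lambda_j(p)^2\log p}p\leqslant\frac{\mathcal P}2 .$$
So the sum in \eqref{lower} is at least $\mathcal P/2$. We have $\lambda_j(p)^2=1+\lambda_j(p^2)$, and $\sum_p\lambda_j(p)^4p^{-2}\ll1$ by [KS]. Hence $\mathcal P\gg e^{-K}\log y$, and $L(1,\sym^2u_j)\gg K^{-2}e^{-K}$. This proves the proposition, and with it Theorem \ref{main}. $\Box$

\end{document}
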